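\documentclass{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\problemdef}[3]{\par\medskip\noindent\textsc{#1}\par\nopagebreak
 \noindent\textbf{Input:} #2\par\nopagebreak
 \noindent\textbf{Question:} #3\par\medskip}

\title{When Labels Add Up: Recognizing Sum Graphs Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of positive integers defines a \emph{sum graph}, in which two numbers are
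adjacent if their sum belongs to the set. The \emph{sum number} of a graph is the
least number of isolated vertices whose addition turns it into a sum graph.
Harary introduced both notions in 1990, and their computational complexity has
remained open. We prove that recognizing sum graphs is NP-complete. More
strongly, it is NP-hard to distinguish connected $n$-vertex graphs of sum number
one from those that need $\Omega(n)$ isolated vertices even if the labels may come
from any abelian group. Thus, the sum number is hard to approximate within a
linear factor, and integral sum graphs and mod sum graphs are hard to recognize as
well. We also give explicit graphs of sum number $n^{2-o(1)}$.
\end{abstract}

\section{Introduction}

Sum labeling is a classical way of describing a graph by numbers alone: each
vertex receives a distinct positive integer, and two vertices are adjacent exactly
if the sum of their labels is again a label~\cite{Har90}. Every graph has such a
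description once enough isolated vertices are added, and a large literature
determines how many are needed for particular families~\cite{Gal}. It has not been
known, however, whether this number can be found efficiently for a given graph.

For instance, suppose that we want to store a graph as a sorted list of labels, so
that an adjacency query takes one addition and one binary search~\cite{FG21}. Each
added vertex makes the list longer, so we would like to add as few as possible. We
show that, unless $\mathrm{P}=\mathrm{NP}$, no efficient algorithm can tell whether
one added vertex suffices or linearly many are necessary.

\subsection{Model and Examples}

Graphs are finite and simple, and $G+jK_1$ is the graph $G$ with $j$ new isolated
vertices. All intervals are intervals of integers. Let $\Gamma$ be an abelian
group. A \emph{$\Gamma$-labeling} of a graph $H$ is an injective map
$\lambda\colon V(H)\to\Gamma$ such that, for all distinct $u,v\in V(H)$,
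\[
 uv\in E(H)\iff \lambda(u)+\lambda(v)\in\lambda(V(H)).
\]
Our central problem is the following.

\problemdef{Sum Graph Recognition}{A graph $H$.}{Is $H$ a \emph{sum graph}, that
is, does it have a $\Z$-labeling in which all labels are positive?}

\noindent
Two variants are well studied. An \emph{integral sum graph} is a graph with an
arbitrary $\Z$-labeling~\cite{Har94}. A \emph{mod sum graph} is a graph with a
$\Z_q$-labeling by nonzero labels, for some $q$~\cite{BLTD90}. Every sum graph
belongs to both classes.

The \emph{sum number} $\sigma(G)$ is the least $j$ such that $G+jK_1$ is a sum
graph. The \emph{integral sum number} $\zeta(G)$ and the \emph{mod sum number}
$\rho(G)$ are defined analogously. To treat all of them at once, let $\sigma^*(G)$
be the least $j$ such that $G+jK_1$ has a $\Gamma$-labeling for \emph{some} abelian
group $\Gamma$. Then
\[
 \sigma^*(G)\le\zeta(G)\le\sigma(G)\qquad\text{and}\qquad
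 \sigma^*(G)\le\rho(G)\le\sigma(G).
\]
The vertex with the largest label in a sum graph is isolated. Hence
$\sigma(G)\ge1$ if $G$ has no isolated vertex. Two examples illustrate the
ingredients of our reduction.

\paragraph{A frame.}
The labels $1,\dots,N$ give the graph on $v_1,\dots,v_N$ in which distinct
$v_i,v_j$ are adjacent if and only if $i+j\le N$. This labeling is not unique. The
labels $s+1,\dots,N+2s$ give the same graph with $s$ more isolated vertices. Also,
for even $N$, the vertices $v_{N/2}$ and $v_{N/2+1}$ can exchange their labels. We
will see that, on most of the graph, every labeling is an arithmetic progression up
to ambiguities of these two kinds.

\paragraph{A chain.}
Add to $1,\dots,N$ a few very large labels whose consecutive gaps are close to
$0.4N$. The neighbors of such a label are its distances to the next two large
labels. The graph therefore records which pairs of gaps occur consecutively, but
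not where they occur. This leaves room for a combinatorial choice.

\subsection{State of the Art and Our Contributions}

Exact sum numbers are known for many families. Nontrivial trees have sum number
one~\cite{Ell93}, $\sigma(K_n)=2n-3$ for $n\ge4$~\cite{BHH89}, and graphs of maximum
degree two are completely classified~\cite{FG23}. Gould and R\"odl~\cite{GR91}
proved nonconstructively that the sum number can be quadratic in the number of
vertices; see also Nagamochi, Miller, and Slamin~\cite{NMS01}.

Much less is known on the algorithmic side. Kratochv\'il, Miller, and
Nguyen~\cite{KMN01} bounded the labels needed for an $n$-vertex sum graph by $4^n$,
which places recognition in NP. Fernau and Gajjar~\cite{FG21} compute labelings
with polynomially bounded labels, using up to one isolated vertex per edge. In
later work~\cite[Section~6]{FG23}, they note that the basic complexity questions
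about $\sigma$ are open, and they ask whether deciding $\sigma(G)\le j$ is NP-hard.
The closest hardness result that we know is due to Abboud, Fischer, Safier, and
Wallheimer~\cite{AFSW25}, who show that recognizing sets of the form $A+A$ is
NP-complete. We share with them the plan of enforcing a rigid additive structure
and then attaching choices to it. In their problem the numbers are given, while in
ours the input is only a graph.

\paragraph{Our Contributions.}
We answer the question of Fernau and Gajjar affirmatively, already for $j=1$ and
with a linear gap (Theorem~\ref{thm:main}). The same reduction proves NP-hardness
of recognizing sum graphs, integral sum graphs, and mod sum graphs
(Corollary~\ref{cor:main}). Its main ingredient is an elementary rigidity statement
for the frame (Proposition~\ref{prop:rigid}), which holds in every abelian group and
tolerates a linear number of additional vertices. Finally, we construct explicit
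graphs of nearly quadratic sum number (Theorem~\ref{thm:explicit}).

Some of our tools have well-known relatives. Reassembling a sequence from its short
windows is the problem of sequencing by hybridization~\cite{Pev89}, which is known
to become hard under positional constraints~\cite{BPSS01}. The subadditive function
in Section~\ref{sec:rigid} goes back to Erd\H{o}s and Heilbronn~\cite{EH64}, and
Lemma~\ref{lem:closed} resembles self-correction in linearity
testing~\cite{BLR93}. Statements marked with~$\bigstar$ are proved in the appendix.

\section{Hardness Despite Many Spare Vertices}
\label{sec:hard}

We start with our main result.

\begin{theorem}\label{thm:main}
Given a connected $n$-vertex graph $G$, it is NP-hard to distinguish between
$\sigma(G)=1$ and $\sigma^*(G)>n/10^5$.
\end{theorem}

\begin{corollary}[$\bigstar$]\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(i)] Recognizing sum graphs and recognizing integral sum graphs are
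NP-complete. Recognizing mod sum graphs is NP-hard.
\item[(ii)] For every fixed $j\ge1$, deciding whether a connected graph $G$
satisfies $\sigma(G)\le j$ is NP-complete.
\item[(iii)] Unless $\mathrm{P}=\mathrm{NP}$, none of $\sigma$, $\zeta$, and $\rho$
can be approximated in polynomial time within a factor of $n/10^5$ on connected
graphs with $n\ge10^5$ vertices.
\end{enumerate}
\end{corollary}

\noindent
We reduce from the following problem, which is NP-hard by a result of Hulett, Will,
and Woeginger~\cite{HWW08}.

\problemdef{Distinct 3-Partition}{Pairwise distinct positive integers
$e_1,\dots,e_{3m}$ (the \emph{items}) and an integer $B$, all in unary, with
$e_1+\dots+e_{3m}=mB$.}{Can the items be split into $m$ triples, each of sum $B$?}

\noindent
The reduction needs control over the labels of the frame. We state the required
result now and prove it in Section~\ref{sec:rigid}.

\begin{definition}
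Let $k\ge3$ and $N=10^4k$. A graph is \emph{$k$-framed} if it consists of
\emph{frame vertices} $v_1,\dots,v_N$ and fewer than $k$ \emph{outer vertices} such
that
\begin{enumerate}
\item[(i)] distinct $v_i$ and $v_j$ are adjacent if and only if $i+j\le N$, and
\item[(ii)] every outer vertex is adjacent to at most two frame vertices.
\end{enumerate}
We write $I=[200k,N-200k]$ and $J=(N/2-40k,N/2+40k)$.
\end{definition}

\begin{proposition}\label{prop:rigid}
Let $\lambda$ be a $\Gamma$-labeling of a $k$-framed graph, and let
$a_i=\lambda(v_i)$. There are $g\in\Gamma$ and an integer $s$ with $|s|\le403k$ such
that
\[
 a_i=(i+s)g\ \text{ for all } i\in I\setminus J
 \qquad\text{and}\qquad
 \{a_i\mid i\in J\}=\{(i+s)g\mid i\in J\}.
\]
\end{proposition}

\subsection{The Reduction}

We attach to the frame a chain with two parts. The first part is a \emph{ruler},
whose gaps are all different and can be assembled in only one way. The second part
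contains the items, which can be assembled in any order. One more vertex translates
the marks of the ruler onto the second part. It thereby checks that a multiple of
$B$ is reached after every three items.

\begin{construction}\label{con:main}
Given an instance of \textsc{Distinct 3-Partition}, set
\[
 \varphi=2mB+2,\quad R=6m+4,\quad r=2R-2,\quad
 k=4\varphi R^2,\quad N=10^4k,\quad K=4000k.
\]

\paragraph{Ruler.}
The set of \emph{marks} is $M=\{0\}\cup\{6j+2\mid 0\le j\le m\}$. Let
\[
 \delta_0=\delta_R=0,\qquad
 \delta_{6j+2}=\varphi+2jB\ \ (0\le j\le m),\qquad
 \delta_i=4\varphi i^2+1\ \ (0<i<R,\ i\notin M).
\]
The first $R$ \emph{gaps} are $w_i=K+\delta_i-\delta_{i-1}$ for $i\in[1,R]$.

\paragraph{Items.}
The remaining gaps are
\[
 (w_{R+1},\dots,w_r)=(K+\varphi,\ K,\ K+2e_1,\ K,\ K+2e_2,\ K,\ \dots,\
 K+2e_{3m},\ K).
\]
For $i\in[0,r]$, let $p_i=w_1+\dots+w_i$. Let $t=p_R=RK$.

\paragraph{Graph.}
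The graph $G$ consists of the frame $v_1,\dots,v_N$ and the following outer
vertices.
\begin{itemize}
\item \emph{Chain vertices} $y_0,\dots,y_{r-1}$. Vertex $y_i$ is adjacent to
$v_{w_{i+1}}$ and, if $i\le r-2$, to $v_{w_{i+1}+w_{i+2}}$.
\item A vertex $x$, adjacent to $y_i$ for every $i\in M$.
\item A vertex $z$, adjacent to $v_{N-w_1}$ and $v_N$.
\end{itemize}
There are no further edges.\hfill$\diamond$
\end{construction}

\noindent
The numbers are chosen to have the following properties.

\begin{observation}[$\bigstar$]\label{obs:numbers}
\leavevmode
\begin{enumerate}
\item[(a)] We have $0\le p_i-iK\le k$ for all $i\in[0,r]$. In particular, every gap
is within $k$ of $K$, and the sum of two consecutive gaps is within $k$ of $2K$.
\item[(b)] Each of $w_1,\dots,w_{R+1}$ occurs only once among $w_1,\dots,w_r$.
Moreover, $w_2<w_1<w_3$.
\item[(c)] We have $w_{i+1}+w_{i+2}=2K+\varphi$ if and only if $i\in\{0,R\}$.
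\item[(d)] The number $p_i$ is odd if and only if $0<i<R$ and $i\notin M$.
\end{enumerate}
\end{observation}

\noindent
The link to the partition problem is the identity
\begin{equation}\label{eq:key}
 p_{R+6j+2}-(t+p_{6j+2})=2\,(e_1+\dots+e_{3j}-jB)\qquad(0\le j\le m),
\end{equation}
which is immediate from the definitions.

The graph $G$ is connected: $v_1$ is adjacent to $v_2,\dots,v_{N-1}$, the vertex
$z$ attaches $v_N$, every chain vertex has a neighbor in the frame, and $x$ is
adjacent to $y_0$. Note also that $G$ does not depend on the order of the items.
Indeed, item $e_j$ contributes $y_{R+2j-1}$ and $y_{R+2j}$, with neighborhoods
$\{v_K,v_{2K+2e_j}\}$ and $\{v_{K+2e_j},v_{2K+2e_j}\}$. Hence renumbering the items
only renames vertices.

\subsection{From Partitions to Labelings}

\begin{lemma}\label{lem:yes}
If the items can be split into triples of sum $B$, then $\sigma(G)=1$.
\end{lemma}

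\begin{proof}
Number the items so that $e_1+\dots+e_{3j}=jB$ for all $j$. Add an isolated vertex
$y_r$, let $T=10p_r$, and set
\[
 \lambda(v_i)=i,\qquad \lambda(x)=t,\qquad \lambda(z)=T+p_1-N,\qquad
 \lambda(y_i)=T+p_i\quad(0\le i\le r).
\]
Call the labels of $z,y_0,\dots,y_r$ \emph{high}. They lie in $(T-N,T+p_r]$. Since
$p_r>t\ge4N$, we have $T-N>t+N$, and all labels are distinct and positive. We check
all pairs of vertices.

A sum of two high labels exceeds $2(T-N)>T+p_r$ and is not a label. The sum $i+j$ of
two frame labels is less than $t$, so it is a label if and only if $i+j\le N$. The
sum $\lambda(x)+j$ with $j\in[1,N]$ lies in $(t,t+N]$ and is not a label.

The sum $\lambda(y_i)+j$ with $j\in[1,N]$ is a label if and only if $j=p_l-p_i$ for
some $l\in(i,r]$. As $2K+k<N<3K-k$, the possible values of $l$ are $i+1$ and $i+2$,
as far as they are at most $r$. Likewise, $\lambda(z)+j$ is a label if and only if
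$j\in\{N-w_1,N\}$.

Next, $\lambda(x)+\lambda(z)=T+(R-\frac32)K+\delta_1$ is not a label, by
Observation~\ref{obs:numbers}(a). Finally, $\lambda(x)+\lambda(y_i)$ is a label if and
only if $t+p_i=p_l$ for some $l\in[R,r]$. For $i\in M$ this holds, by $t=p_R$
and~\eqref{eq:key}. For $i<R$ with $i\notin M$ it fails, because $t+p_i$ is odd and
$p_l$ is even. For $i\ge R$ it fails, because $t+p_i\ge2RK>p_r$.

Thus $G+K_1$ is a sum graph. Since $G$ has no isolated vertex, $\sigma(G)=1$.
\end{proof}

\subsection{From Labelings to Partitions}

In this subsection, $\lambda$ is a $\Gamma$-labeling of $G$ together with at most
$k/2$ new isolated vertices, and $S$ is its set of labels. The group $\Gamma$ is
arbitrary. Since $G$ has $r+2=2R<k/2$ outer vertices, the labeled graph is
$k$-framed. Let $a_i$, $g$, and $s$ be as in Proposition~\ref{prop:rigid}. All
integers within $500k$ of $K$ or of $2K$ belong to $I\setminus J$.

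Write $\alpha(y_i)=w_{i+1}$ and, for $i\le r-2$, write $\beta(y_i)=w_{i+2}$. By
construction, an outer vertex adjacent to some $v_d$ with $|d-K|\le500k$ is a chain
vertex $y$ with $\alpha(y)=d$. We first show that chain vertices fit together as
intended.

\begin{lemma}\label{lem:succ}
We have $s=0$. Moreover, the following hold for every chain vertex $y\ne y_{r-1}$.
\begin{enumerate}
\item[(i)] There is a chain vertex $y^+$, the \emph{successor} of $y$, with
$\lambda(y^+)=\lambda(y)+\alpha(y)g$ and $\alpha(y^+)=\beta(y)$.
\item[(ii)] If $\alpha(y)<q<\alpha(y)+\beta(y)$, then $\lambda(y)+qg\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\alpha(y)$ and $d'=\beta(y)$. As $y$ is adjacent to $v_d$, some vertex $u$ has
label $\lambda(y)+a_d$. As $y$ is also adjacent to $v_{d+d'}$, we get
\[
 \lambda(u)+a_{d'-s}=\lambda(y)+(d+d'+s)g=\lambda(y)+a_{d+d'}\in S.
\]
Hence $u$ is equal or adjacent to $v_{d'-s}$.

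Suppose that $u$ is a frame vertex $v_l$. Since $d'-s<N/2$, we have
$l+(d'-s)\le N$ in both cases. Choose $j\in\{d'-s-1,d'-s-2\}$ with $j\ne l$. Then
$v_l$ and $v_j$ are adjacent, so $S$ contains
\[
 a_l+a_j=\lambda(y)+(d+j+2s)g=\lambda(y)+a_{d+j+s}.
\]
Thus $y$ is adjacent to $v_{d+d'-1}$ or to $v_{d+d'-2}$, a contradiction. So $u$ is
an outer vertex adjacent to $v_{d'-s}$, that is, a chain vertex with
$\alpha(u)=d'-s$.

As $y$ varies, $d'$ takes all values $w_2,\dots,w_r$. By
Observation~\ref{obs:numbers}(b), these include the smallest and the largest gap.
Since $d'-s$ is always a gap, we obtain $s\le0$ and $s\ge0$. This proves $s=0$
and~(i).

For (ii), note that $q\in I$. Hence $qg=a_l$, where $l=q$ or $l\in J$. In neither
case is $y$ adjacent to $v_l$.
\end{proof}

\noindent
Next, we show that the successors arrange all chain vertices into one sequence. In
particular, the chain cannot wrap around in a finite group.

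\begin{lemma}\label{lem:walk}
The items can be renumbered such that
\begin{enumerate}
\item[(i)] $\lambda(y_i)=\lambda(y_0)+p_ig$ for all $i\in[0,r-1]$, and
\item[(ii)] every $q\in[p_1,p_{r-1}]$ with $\lambda(y_0)+qg\in S$ is one of
$p_1,\dots,p_{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_0=y_0$ and $q_0=0$. As long as $u_i\ne y_{r-1}$, let $u_{i+1}=u_i^+$ and
$q_{i+1}=q_i+\alpha(u_i)$. Then $\lambda(u_i)=\lambda(y_0)+q_ig$. By
Observation~\ref{obs:numbers}(b) and Lemma~\ref{lem:succ}(i), we have $u_i=y_i$ and
$q_i=p_i$ for all $i\le R$, and $y_0$ is not the successor of any vertex. Whenever
$u_j$ is defined, we have
\begin{equation}\label{eq:nostray}
 q\in[q_1,q_j]\ \text{ and }\ \lambda(y_0)+qg\in S
 \quad\Longrightarrow\quad q\in\{q_1,\dots,q_j\}.
\end{equation}
Indeed, if $q_{i+1}<q<q_{i+2}$, then Lemma~\ref{lem:succ}(ii) applies to $u_i$ and
$q-q_i$.

\paragraph{The sequence does not wrap around.}
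Suppose that $\mu g=0$ with $1\le\mu\le q_j$ for some $j$. We may assume $j\ge R$.
Let $q$ be the least multiple of $\mu$ with $q\ge q_1$. Then $q=\mu$ or
$q<2q_1<q_R$, so $q\le q_j$. Since $\lambda(y_0)+qg=\lambda(y_0)\in S$,
implication~\eqref{eq:nostray} gives $u_i=y_0$ for some $i\ge1$. This is impossible,
as $y_0$ is not a successor. Hence the order of $g$, which may be infinite, exceeds
every $q_j$. It follows that the vertices $u_j$ are pairwise distinct. So the
sequence ends with some $u_\ell=y_{r-1}$, and the order of $g$ exceeds
$q_\ell\ge t$.

\paragraph{The sequence contains all chain vertices.}
Let $Y=\{y_{R+1},\dots,y_{r-1}\}$. By Observation~\ref{obs:numbers}(b), successors of
vertices in $Y$ lie in $Y$. Moreover,
\[
 \sum_{y\in Y}\alpha(y)=p_r-p_{R+1}\le(R-3)K+k<t-q_1 .
\]
A cycle of successors in $Y$ would give $\mu g=0$ for some $\mu\in[1,t]$, which we
have excluded. Hence, starting from any $y\in Y$ and taking successors, we reach
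$y_{r-1}$ without repeating a vertex. This gives
$\lambda(y)=\lambda(y_0)+(q_\ell-D)g$ for some $D\in[0,t-q_1]$. Since
$q_\ell-D\in[q_1,q_\ell]$, implication~\eqref{eq:nostray} shows that $y$ occurs in the
sequence. Thus $\ell=r-1$.

\paragraph{The order of the items.}
We have $\alpha(u_{R+1})=\beta(y_R)=K$. Every $y\in Y\setminus\{y_{r-1}\}$ has
$(\alpha(y),\beta(y))$ equal to $(K,K+2e_j)$ or $(K+2e_j,K)$ for some $j$. As the
items are distinct, the successor of $y_{R+2j-1}$ is $y_{R+2j}$. So the sequence
passes through the pairs $(y_{R+2j-1},y_{R+2j})$ in some order and then ends in
$y_{r-1}$. Renumber the items in this order. Then $u_i=y_i$ and $q_i=p_i$ for all
$i\le r-1$. This gives~(i), and~\eqref{eq:nostray} gives~(ii).
\end{proof}

\noindent
From now on, the items are numbered as in Lemma~\ref{lem:walk}. It remains to
determine the translation that $x$ performs.

\begin{lemma}\label{lem:x}
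We have $\lambda(x)=tg$.
\end{lemma}

\begin{proof}
The vertex $x$ is adjacent to $y_0$ and $y_2$, but not to $y_1$. Let $u$ be the
vertex with label $\lambda(x)+\lambda(y_0)$. By Lemma~\ref{lem:walk}(i),
\[
 \lambda(u)+a_{p_1}\notin S\qquad\text{and}\qquad\lambda(u)+a_{p_2}\in S.
\]
We have $u\ne v_{p_2}$, because $2p_2>N$ and hence
$2a_{p_2}=a_{p_2-1}+a_{p_2+1}\notin S$. So $u$ is adjacent to $v_{p_2}$. If $u$ were
a frame vertex $v_l$, then $l\le N-p_2<p_1$ and $l+p_1\le N$, so $u$ would be
adjacent to $v_{p_1}$. This contradicts $\lambda(u)+a_{p_1}\notin S$.

Hence $u$ is an outer vertex adjacent to $v_{p_2}=v_{2K+\varphi}$. By
Observation~\ref{obs:numbers}(c), $u\in\{y_0,y_R\}$. If $u=y_0$, then $\lambda(x)=0$,
which would make $x$ adjacent to $y_1$. Thus $u=y_R$ and
$\lambda(x)=\lambda(y_R)-\lambda(y_0)=tg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the connected graph from Construction~\ref{con:main}.

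\smallskip\noindent\textbf{Running Time.}
Since the input is unary, $k$ is polynomial in the input size. The graph has
$n=N+2R\le10001k$ vertices and can be built in polynomial time.

\smallskip\noindent\textbf{Correctness.}
We show that a yes-instance gives $\sigma(G)=1$, and that $\sigma^*(G)\le n/10^5$
implies a yes-instance.

$(\Rightarrow)$ This is Lemma~\ref{lem:yes}.

$(\Leftarrow)$ Since $n/10^5<k/2$, there is a labeling $\lambda$ as considered in
this subsection. Let $j\in[1,m-1]$. As $x$ is adjacent to $y_{6j+2}$,
Lemmas~\ref{lem:walk}(i) and~\ref{lem:x} give
\[
 \lambda(y_0)+(t+p_{6j+2})g\in S.
\]
The number $t+p_{6j+2}$ is within $k$ of $(R+6j+2)K$ and thus lies in
$[p_1,p_{r-1}]$. By Lemma~\ref{lem:walk}(ii), it equals some $p_i$, and
Observation~\ref{obs:numbers}(a) forces $i=R+6j+2$. Now~\eqref{eq:key} yields
$e_1+\dots+e_{3j}=jB$. For $j=m$, this equation holds by assumption. So the
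consecutive triples of items all have sum $B$.
\end{proof}

\section{Rigidity in Every Abelian Group}
\label{sec:rigid}

We now prove Proposition~\ref{prop:rigid}. Fix a $\Gamma$-labeling of a $k$-framed
graph, let $S$ be its set of labels, and let $a_i$ be the label of $v_i$. Note that
$|S|\le N+k-1$. We measure the size of a group element $h$ by the number of labels
that it moves out of $S$:
\[
 \|h\|=|\{b\in S\mid b+h\notin S\}|.
\]
We have $\|-h\|=\|h\|$, since $|S\cap(S-h)|=|(S+h)\cap S|$. We also have
$\|h+h'\|\le\|h\|+\|h'\|$: if $b+h+h'\notin S$, then either $b+h\notin S$, or $b+h$ is
a label that $h'$ moves out of $S$.

Counting non-neighbors gives $i-1\le\|a_i\|\le i+k$. Similarly, the label $b$ of an
outer vertex satisfies $N-2\le\|b\|<N+k$. Define the \emph{index} of a label by
$\ind(a_i)=i$ for frame vertices and by $\ind(b)=N$ for outer vertices. For all
$b,b'\in S$, we obtain
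\begin{gather}
 \bigl|\,\|b\|-\ind(b)\bigr|\le k,\qquad
 |\ind(b)-\ind(b')|\le\|b-b'\|+2k,\label{eq:lip}\\
 b\ne b'\ \text{ and }\ \ind(b)+\ind(b')\le N
 \quad\Longrightarrow\quad b+b'\in S.\label{eq:add}
\end{gather}
Our plan is to show that consecutive labels differ by a small element, that small
elements map most of the frame into the frame, and that they preserve its order.

\subsection{Small Translations}

Labels from an arbitrary group need not be positive in any sense. Still, adding two
of them cannot decrease the index by much.

\begin{lemma}\label{lem:grow}
\leavevmode
\begin{enumerate}
\item[(i)] If $i+p\le N$ and $|i-p|\ge2k$, then $a_i+a_p\in S$ and
$\ind(a_i+a_p)>\max\{i,p\}-2k$.
\item[(ii)] For every $j\in[1,N]$, at most $7k$ labels $b$ with $\ind(b)>j-2k$
satisfy $b-a_j\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry, let $p\le i-2k$. By~\eqref{eq:add}, $c=a_i+a_p$ is a label. Let
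$\mu=\max\{p,\ind(c)\}$. For every $j\in[1,N-\mu]$ with $a_j\notin\{a_p,c\}$,
implication~\eqref{eq:add} shows that both $a_p+a_j$ and $c+a_j=(a_p+a_j)+a_i$ are
labels. So at least $N-\mu-2$ labels stay in $S$ when $a_i$ is added. The number of
such labels is $|S|-\|a_i\|\le N+k-i$. Hence $\mu\ge i-k-2>i-2k\ge p$, and so
$\ind(c)=\mu>i-2k$.

(ii) At most $N-j+3k$ labels have index larger than $j-2k$. By (i), they include the
distinct labels $a_j+a_p$ with $p\in[1,N-j]$ and $|p-j|\ge2k$, and there are at
least $N-j-4k$ of those.
\end{proof}

\begin{lemma}\label{lem:step}
For every $i\in I$, we have $\|a_{i+1}-a_i\|\le14k$.
\end{lemma}

\begin{proof}
For $p\in[1,6k]$ we have $\|a_p\|\le7k$. By Lemma~\ref{lem:grow}(i)
and~\eqref{eq:lip}, both $a_i+a_p$ and $a_{i+1}+a_p$ are labels with index in
$(i-2k,i+9k+1]$. These indices are less than $N$, so only $11k+1<12k$ labels have
such an index. Hence $a_i+a_p=a_{i+1}+a_{p'}$ for some $p,p'\in[1,6k]$, and
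$\|a_{i+1}-a_i\|=\|a_p-a_{p'}\|\le14k$.
\end{proof}

\noindent
By definition, a small element keeps \emph{most} labels in $S$. The next lemma
removes all exceptions within $I$. To this end, we write the translated label as the
sum of the labels of two adjacent vertices.

\begin{lemma}\label{lem:closed}
If $i\in I$ and $\|h\|\le14k$, then $a_i+h=a_l$ for some $l$ with $|l-i|\le16k$.
\end{lemma}

\begin{proof}
For $(p,j)\in[1,15k]\times[1,60k]$, consider
\[
 b=a_i+a_p-a_j\qquad\text{and}\qquad b'=a_j+(h-a_p).
\]
By Lemma~\ref{lem:grow}(i), the elements $a_i+a_p$ are distinct labels of index larger
than $i-2k>j-2k$. So, for fixed $j$, Lemma~\ref{lem:grow}(ii) shows that $b\notin S$
for at most $7k$ values of $p$. For fixed $p$, we have $b'\notin S$ for at most
$\|h-a_p\|\le30k$ values of $j$. Together, this excludes at most
$420k^2+450k^2<900k^2$ pairs. Thus some pair gives $b,b'\in S$.

For this pair, $\|b-a_i\|\le16k+61k$ and $\|b'\|\le61k+30k$. By~\eqref{eq:lip},
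\[
 |\ind(b)-i|\le79k\qquad\text{and}\qquad\ind(b')\le92k.
\]
As $i\in I$, we have $\ind(b)\ge121k>\ind(b')$ and $\ind(b)+\ind(b')\le i+171k\le N$.
By~\eqref{eq:add}, $a_i+h=b+b'$ is a label. By~\eqref{eq:lip}, its index is within
$16k$ of $i$. This index is less than $N$, so the label belongs to a frame vertex.
\end{proof}

\subsection{Order and Progression}

For $\|h\|\le14k$ and $i\in I$, let $f_h(i)$ be the index $l$ from
Lemma~\ref{lem:closed}. The map $f_h$ is injective. The graph says nothing about the
sum of a label with itself, so we first stay away from $N/2$.

\begin{lemma}\label{lem:order}
If $\|h\|\le14k$ and $200k\le i<i'\le N/2-20k$, then $f_h(i)<f_h(i')$.
\end{lemma}

\begin{proof}
Let $j=N-i\in I$ and $j'=f_{-h}(j)$. Then $j'\ge N/2+4k$, while
$f_h(i),f_h(i')\le N/2-4k$. Thus, each of the following four sums involves two
distinct vertices:
\[
 a_{f_h(i)}+a_{j'}=a_i+a_j\in S,\qquad
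 a_{f_h(i')}+a_{j'}=a_{i'}+a_j\notin S.
\]
It follows that $f_h(i)+j'\le N<f_h(i')+j'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $i_0=N/2-40k$ and $i_1=N/2+40k$, so that $J=(i_0,i_1)$.

\paragraph{Lower half.}
Let $i\in[200k,i_0]$ and $h=a_{i+1}-a_i$. By Lemma~\ref{lem:step}, $f_h$ is defined,
and $f_h(i)=i+1$. Let $l=f_h(i+1)$. We have $l\le i+1+16k\le N/2-20k$, and
Lemma~\ref{lem:order} gives $l\ge i+2$. If $l>i+2$, then Lemma~\ref{lem:order} for $-h$
gives
\[
 i=f_{-h}(i+1)<f_{-h}(i+2)<f_{-h}(l)=i+1,
\]
which is impossible. So $a_{i+2}-a_{i+1}=a_{i+1}-a_i$. Hence there is $g$ with
$\|g\|\le14k$ and $a_{i+1}=a_i+g$ for all $i\in[200k,i_0]$. Write $f=f_g$.

\paragraph{Upper half.}
Let $j\in[i_1,N-200k)$, let $i=N-j\in(200k,i_0]$, and let $l=f(j)$. Note that
$l\ge j-16k>i$. We have
\[
 a_i+a_l=a_{i+1}+a_j\notin S\qquad\text{and}\qquad a_{i-1}+a_l=a_i+a_j\in S.
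\]
Hence $i+l>N$ and $i-1+l\le N$. This means $l=j+1$, that is, $a_{j+1}=a_j+g$.

\paragraph{Middle.}
We now know that $f$ maps $[200k,i_0)\cup[i_1,N-200k)$ onto
$(200k,i_0]\cup(i_1,N-200k]$. Since $f$ is injective and moves each index by at most
$16k$, it maps $[i_0,i_1)$ bijectively onto $(i_0,i_1]$. So the arcs $i\to f(i)$ with
$i\in[i_0,i_1)$ form a path from $i_0$ to $i_1$ and possibly some cycles. A cycle
would have some length $\mu\le80k$ and give $\mu g=0$. Then
$a_{200k+\mu}=a_{200k}$, contradicting the injectivity of the labeling. Hence the
path visits all of $J$ and has exactly $i_1-i_0$ arcs. With $c=a_{i_0}-i_0g$, we
obtain
\[
 a_i=c+ig\ \text{ for all }i\in I\setminus J\qquad\text{and}\qquad
 \{a_i\mid i\in J\}=\{c+ig\mid i\in J\}.
\]

\paragraph{Shift.}
By~\eqref{eq:add} and~\eqref{eq:lip}, the sum $a_{1000k}+a_{200k}$ is a label $a_l$ with
$|l-1000k|\le203k$. As $l\in I\setminus J$, we get $2c+1200k\,g=c+lg$. So $c=sg$ for
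$s=l-1200k$, and $|s|\le403k$.
\end{proof}

\section{Explicit Graphs That Need Many Isolated Vertices}
\label{sec:explicit}

It is natural to ask for a superlinear gap in Theorem~\ref{thm:main}. A deterministic
reduction with such a gap would, in particular, construct graphs of superlinear sum
number. The existence proofs in~\cite{GR91,NMS01} are nonconstructive, and we are not
aware of an earlier explicit family of this kind. We show that one exists.

\begin{theorem}\label{thm:explicit}
There are bipartite graphs $G_d$ on $n=2^{d+1}$ vertices, with adjacency computable
in time polynomial in $d$, such that $\sigma^*(G_d)\ge n^{2-o(1)}$.
\end{theorem}

\noindent
We use the two-source non-malleable extractors of Li and Zhong. The following is
their theorem with only the first output bit retained.

\begin{proposition}[{\cite[Theorem~1.1]{LZ24}}]\label{prop:ext}
There are a constant $C$ and polynomial-time computable functions
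$\Ext\colon\{0,1\}^d\times\{0,1\}^d\to\{0,1\}$ with the following property for all
large $d$. Let $\mathbf X,\mathbf Y$ be independent random strings in $\{0,1\}^d$,
each of min-entropy at least $\lceil\log^Cd\rceil$. Let
$f,f'\colon\{0,1\}^d\to\{0,1\}^d$ have no fixed points. Then
\[
 \bigl(\Ext(\mathbf X,\mathbf Y),\,\Ext(f(\mathbf X),f'(\mathbf Y))\bigr)
 \quad\text{and}\quad
 \bigl(U,\,\Ext(f(\mathbf X),f'(\mathbf Y))\bigr)
\]
have statistical distance $d^{-\Omega(1)}$, where $U$ is an independent uniform bit.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
\textbf{Construction.}
The sides $X$ and $Y$ of $G_d$ are two copies of $\{0,1\}^d$. Vertices $x\in X$ and
$y\in Y$ are adjacent if and only if $\Ext(x,y)=1$. Let $\nu=2^d$ and
$D=2^{\lceil\log^Cd\rceil}=n^{o(1)}$. For large $d$, Proposition~\ref{prop:ext} with
uniform sources shows that the edge set $E$ has size at least $\nu^2/3$.

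\smallskip\noindent\textbf{Correctness.}
Let $\lambda$ be a $\Gamma$-labeling of $G_d+jK_1$. For $h\in\Gamma\setminus\{0\}$, let
\[
 X_h=\{x\in X\mid\lambda(x)+h\in\lambda(X)\},\qquad
 Y_h=\{y\in Y\mid\lambda(y)-h\in\lambda(Y)\}.
\]
Adding $h$ to labels defines a map $f\colon X_h\to X$, and subtracting $h$ defines a
map $f'\colon Y_h\to Y$. Neither has a fixed point, and we extend both to all of
$\{0,1\}^d$ without creating one. Since label sums are preserved,
$\Ext(x,y)=\Ext(f(x),f'(y))$ on $X_h\times Y_h$. If both sets had size at least $D$,
the uniform distributions on them would contradict Proposition~\ref{prop:ext}. Hence
$|X_h||Y_h|\le D(|X_h|+|Y_h|)$.

If two distinct edges $xy$ and $x'y'$ have the same label sum, then
$h=\lambda(x')-\lambda(x)$ is nonzero, $(x,y)\in X_h\times Y_h$, and $(h,x,y)$
determines both edges. So the number of ordered pairs of such edges is at most
\[
 \sum_{h\ne0}|X_h||Y_h|\le D\sum_{h\ne0}(|X_h|+|Y_h|)\le2D\nu^2 .
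\]
The edge sums take at most $n+j$ values. By the Cauchy--Schwarz inequality,
\[
 n+j\ge\frac{|E|^2}{|E|+2D\nu^2}\ge\frac{\nu^2}{27D}=n^{2-o(1)}.\qedhere
\]
\end{proof}

\section{Conclusion and Discussion}

Recognizing sum graphs is NP-complete, and two natural relaxations do not help. The
hardness persists if a linear number of additional vertices is allowed, and it
persists if the labels may come from any abelian group.

\paragraph{Approximation.}
A connected graph with at least one edge has sum number between one and its number of
edges~\cite{FG21}. So a factor of $O(n^2)$ is trivial to achieve, while we exclude a
factor of $n/10^5$. The range in between remains open. Theorem~\ref{thm:explicit}
supplies explicit graphs near the upper end, but it is not a hardness result.

\paragraph{Future work.}
Our frame is dense, and Section~\ref{sec:rigid} relies on this. We do not know the
complexity of the sum number on planar graphs or on graphs of bounded degree. In view
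of the classification for maximum degree two~\cite{FG23}, subcubic graphs are the
first case to consider.

\begin{thebibliography}{99}\small

\bibitem{AFSW25} A.~Abboud, N.~Fischer, R.~Safier, and N.~Wallheimer.
Recognizing sumsets is NP-complete. In \emph{Proc.\ SODA}, 2025. arXiv:2410.18661.

\bibitem{BPSS01} A.~Ben-Dor, I.~Pe'er, R.~Shamir, and R.~Sharan.
On the complexity of positional sequencing by hybridization.
\emph{J.\ Comput.\ Biol.}, 8, 2001.

\bibitem{BHH89} D.~Bergstrand, F.~Harary, K.~Hodges, G.~Jennings, L.~Kuklinski, and
J.~Wiener. The sum number of a complete graph.
\emph{Bull.\ Malaysian Math.\ Soc.}, 12, 1989.

\bibitem{BLR93} M.~Blum, M.~Luby, and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
\emph{J.\ Comput.\ Syst.\ Sci.}, 47, 1993.

\bibitem{BLTD90} J.~Boland, R.~Laskar, C.~Turner, and G.~Domke.
On mod sum graphs. \emph{Congr.\ Numer.}, 70, 1990.

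\bibitem{Ell93} M.~N. Ellingham. Sum graphs from trees. \emph{Ars Combin.}, 35, 1993.

\bibitem{EH64} P.~Erd\H{o}s and H.~Heilbronn.
On the addition of residue classes mod $p$. \emph{Acta Arith.}, 9, 1964.

\bibitem{FG21} H.~Fernau and K.~Gajjar. The space complexity of sum labelling.
In \emph{Proc.\ FCT}, 2021. arXiv:2107.12973.

\bibitem{FG23} H.~Fernau and K.~Gajjar. Sum labelling graphs of maximum degree two.
arXiv:2301.02178, 2023.

\bibitem{Gal} J.~A. Gallian. A dynamic survey of graph labeling.
\emph{Electron.\ J.\ Combin.}, DS6.

\bibitem{GR91} R.~J. Gould and V.~R\"odl.
Bounds on the number of isolated vertices in sum graphs.
In \emph{Graph Theory, Combinatorics, and Applications}. Wiley, 1991.

\bibitem{Har90} F.~Harary. Sum graphs and difference graphs.
\emph{Congr.\ Numer.}, 72, 1990.

\bibitem{Har94} F.~Harary. Sum graphs over all the integers.
\emph{Discrete Math.}, 124, 1994.

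\bibitem{HWW08} H.~Hulett, T.~G. Will, and G.~J. Woeginger.
Multigraph realizations of degree sequences: Maximization is easy, minimization is
hard. \emph{Oper.\ Res.\ Lett.}, 36, 2008.

\bibitem{KMN01} J.~Kratochv\'il, M.~Miller, and H.~M. Nguyen.
Sum graph labels: An upper bound and related problems. In \emph{Proc.\ AWOCA}, 2001.

\bibitem{LZ24} X.~Li and Y.~Zhong.
Two-source and affine non-malleable extractors for small entropy.
In \emph{Proc.\ ICALP}, 2024. arXiv:2404.17013.

\bibitem{NMS01} H.~Nagamochi, M.~Miller, and Slamin.
Bounds on the number of isolates in sum graph labeling.
\emph{Discrete Math.}, 240, 2001.

\bibitem{Pev89} P.~A. Pevzner. $l$-tuple DNA sequencing: Computer analysis.
\emph{J.\ Biomol.\ Struct.\ Dyn.}, 7, 1989.

\end{thebibliography}

\appendix
\section{Additional Material for Section~\ref{sec:hard}}

\subsection{Proof of Corollary~\ref{cor:main}}

\begin{proof}
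We first show that recognizing sum graphs and integral sum graphs is in NP. Given
$H$, guess for every edge $uv$ a vertex $w$ and impose the equation
$\lambda(u)+\lambda(v)=\lambda(w)$. Let $W\subseteq\Q^{V(H)}$ be the solution space.
Call the following equations \emph{forbidden}: $\lambda(u)=\lambda(v)$ for distinct
$u,v$, and $\lambda(u)+\lambda(v)=\lambda(w)$ for distinct non-adjacent $u,v$ and any
$w$. Accept if no forbidden equation holds on all of $W$ and, in the case of sum
graphs, $W$ contains a positive vector. This can be checked by Gaussian elimination
and linear programming.

Every labeling yields an accepted guess. Conversely, finitely many proper subspaces
do not cover a nonempty relatively open subset of $W$. So an accepted guess has a
rational solution, positive if required, that violates every forbidden equation.
Clearing denominators gives a labeling. Membership in NP for (ii) follows by also
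guessing the number of added vertices.

For hardness, take $G$ from Construction~\ref{con:main}. Its number of vertices
satisfies $n/10^5\ge k/10\ge m$. For a yes-instance, $G+K_1$ is a sum graph, and
hence also an integral sum graph and a mod sum graph. For a no-instance, it has no
labeling in any abelian group. This proves~(i). For~(ii), instances with $m<j$ can be
solved by exhaustive search, and all other no-instances give $\sigma(G)>m\ge j$.
For~(iii), each of the three parameters is at most one for a yes-instance and exceeds
$n/10^5$ for a no-instance.
\end{proof}

\subsection{Proof of Observation~\ref{obs:numbers}}

\begin{proof}
We have $p_i=iK+\delta_i$ for $i\le R$, and we extend the definition by
$\delta_i=p_i-iK$ for $i>R$. Call $i\in[0,R]$ \emph{small} if $i\in M\cup\{R\}$, and
\emph{large} otherwise. No two small indices are consecutive. If $i$ is small or
$i>R$, then $\delta_i$ is even and lies in $[0,2\varphi)$. If $i$ is large, then
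$\delta_i=4\varphi i^2+1$ is odd and at most $k$. Since $K$ is even, this proves~(a)
and~(d).

(b) Consider $w_i-K=\delta_i-\delta_{i-1}$ for $i\in[1,R]$. There are three cases.
\begin{itemize}
\item If $i-1$ and $i$ are both large, it equals $4\varphi(2i-1)$, which is even and
larger than $\varphi$.
\item If $i-1$ is small, it is odd and positive, and it lies in
$(4\varphi i^2-2\varphi,\,4\varphi i^2+1]$.
\item If $i$ is small, it is odd and negative, and its absolute value lies in
$(4\varphi(i-1)^2-2\varphi,\,4\varphi(i-1)^2+1]$.
\end{itemize}
Parity and sign distinguish the cases, and within each case the value determines
$i$. For $i>R$, the number $w_i-K$ is even and lies in $[0,\varphi]$, and it equals
$\varphi$ only for $i=R+1$. So each of $w_1,\dots,w_{R+1}$ occurs once. Finally,
$w_1=K+4\varphi+1$, $w_2=K-3\varphi-1$, and $w_3=K+35\varphi+1$.

(c) The sum $w_{i+1}+w_{i+2}$ equals $2K+\delta_{i+2}-\delta_i$. The difference
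$\delta_{i+2}-\delta_i$ is $\varphi$ for $i\in\{0,R\}$, and it is some
$2e_j<\varphi$ for $i>R$. Now let $0<i<R$. If exactly one of $i$ and $i+2$ is large,
the difference is odd. If both are large, it is $16\varphi(i+1)>\varphi$. If neither
is large, then $i=R-2$ and the difference is negative.
\end{proof}

\end{document}
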